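\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\Nloc{N_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Szemer\'edi's theorem and locally soluble fibres]{Szemer\'edi's theorem and locally soluble fibres in fibrations}
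\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loughran and Matthiesen on the number of everywhere locally soluble fibres in a family over $\PP^1_\QQ$. From additive combinatorics we need only Szemer\'edi's theorem and the transference principle. An elementary convexity argument takes the place of nilsequences and the inverse theorem for the Gowers norms.
\end{abstract}

\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Locally soluble fibres}
Consider a morphism $\pi:V\to\PP^1$ with geometrically integral generic fibre, where $V$ is a smooth projective variety over $\QQ$. Write $V_x$ for the fibre over $x$ and $H$ for the naive height. Our subject is the growth of
$$\Nloc(\pi,B)=\#\{x\in\PP^1(\QQ): H(x)\le B,\ V_x(\QQ_v)\ne\emptyset\text{ for all places }v\}.$$
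Extending work of Serre \cite{Ser90} on conics, Loughran and Smeets \cite[Thm.~1.2]{LS16} showed that every such $\pi$ satisfies
\begin{equation}\label{eqn:upper}
\Nloc(\pi,B)\ll \frac{B^2}{(\log B)^{\Delta(\pi)}}.
\end{equation}
The exponent $\Delta(\pi)$ and the term \emph{pseudo-split} are explained in \S\ref{sec:notation}. Matching lower bounds were obtained in \cite{LS16} when $\Delta(\pi)=0$, and by Sofos \cite{Sof16} for conic bundles with few non-split fibres. The following general result is the main theorem of Loughran and Matthiesen \cite[Thm.~1.1]{LM24}.

\begin{theorem}\label{thm:main}
Let $\pi:V\to\PP^1$ be as above, and suppose that
\begin{enumerate}
\item every fibre has an irreducible component of multiplicity $1$;
\item the fibre over every non-rational closed point is pseudo-split;
\item for some $y\in\PP^1(\QQ)$ the fibre $V_y$ is smooth and everywhere locally soluble.
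\end{enumerate}
Then
$$\Nloc(\pi,B)\asymp\frac{B^2}{(\log B)^{\Delta(\pi)}}.$$
\end{theorem}

In \cite{LM24} the lower bound is derived from an asymptotic formula for correlations of frobenian multiplicative functions. That formula rests on Matthiesen's papers \cite{Mat18,Mat20}, and through them on the equidistribution theory of nilsequences and the inverse theorem of Green, Tao and Ziegler \cite{GTZ12}. The inverse theorem also underlies the earlier results \cite{BMS14,HSW14} on rational points in pencils with many degenerate fibres. We prove Theorem~\ref{thm:main} without these tools.

\subsection{Progressions with restricted prime factors}
For a set of primes $P$, let $\cN(P)$ be the set of positive integers whose prime factors all belong to $P$. Theorem~\ref{thm:main} will be deduced from the following statement, in which the sets of primes need not be frobenian.

\begin{theorem}\label{thm:AP}
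Let $k\ge3$ and $\kappa>0$. Let $\cP_1,\dots,\cP_k$ be sets of primes whose intersection $\cP_0$ satisfies
\begin{equation}\label{eqn:density}
\#\{p\in\cP_0:p\le x\}\ge \kappa x/\log x\quad\text{for all large }x.
\end{equation}
Then for large $B$ the number of $(n,d)\in\ZZ^2$ such that $n+id\in\cN(\cP_i)\cap[1,B]$ for all $1\le i\le k$ is
$$\gg B^2\prod_{i=1}^k\ \prod_{p\le B,\ p\notin\cP_i}\left(1-\frac1p\right).$$
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is obtained with exactly its original hypotheses. Our method gives orders of magnitude only, so it does not recover the asymptotic formula \cite[Thm.~1.9]{LM24}.
\end{remark}

\subsection{Methodology and structure of the paper}
There are two ideas. The first is to move $y$ to $(1:0)$. The linear forms which cut out the bad fibres then become terms $n+id$ of an arithmetic progression, so the problem is translation invariant. If the $\cP_i$ were all equal, the relative Szemer\'edi theorem of Green and Tao \cite{GT08} would apply. But in general $\cN(\cP_0)$ has density zero in $\cN(\cP_i)$, and working with $\cP_0$ alone gives the wrong power of $\log B$.

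The second idea removes this difficulty. Proposition~\ref{prop:compare} shows that the \emph{normalised} number of progressions stays bounded away from zero when $\cP_0$ is enlarged to $\cP_i$ in one term. We add the new primes one by one. Whenever the count halves, a quantity lying essentially between $0$ and $1$ drops by a fixed amount, so the count can halve only boundedly often.

The required sieve estimates are proved in \S\ref{sec:sieve} and the comparison in \S\ref{sec:compare}. We prove Theorem~\ref{thm:AP} in \S\ref{sec:AP} and Theorem~\ref{thm:main} in \S\ref{sec:geometry}. Besides classical facts (Chebyshev, Mertens, Chebotarev, Lang--Weil), we quote the upper bound \eqref{eqn:upper}, as does \cite{LM24}, and the two general combinatorial theorems in \S\ref{sec:transference}.

Much of the framework is borrowed. The $W$-trick and the treatment of smooth sieve weights are those of Green and Tao \cite{GT08,GT10}, which build on work of Goldston and Y{\i}ld{\i}r{\i}m; see also \cite{CFZ14}. Our structured functions are a variant of Zhao's generalised convolutions \cite{Zha14}. Inequality \eqref{eqn:Bessel} is a model form of Elliott's dual Tur\'an--Kubilius inequality \cite[Ch.~4]{Ell79}. The use of Tur\'an--Kubilius on correlations of multiplicative functions goes back to Daboussi and K\'atai \cite{Kat86}, and is central in \cite{FH17}. The local arguments in \S\ref{sec:geometry} follow \cite[\S4.1]{LM24}. To our knowledge, the comparison argument and the reduction to Szemer\'edi's theorem are new.

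\subsection{Notation and terminology}\label{sec:notation}
Let $\theta$ be a closed point of $\PP^1$. The absolute Galois group of its residue field permutes the multiplicity $1$ geometric irreducible components of $V_\theta$, acting through a finite quotient. Let $\delta_\theta$ be the proportion of elements of this quotient which fix at least one such component. The fibre is \emph{pseudo-split} if $\delta_\theta=1$, and $\Delta(\pi)=\sum_\theta(1-\delta_\theta)$.

We write $[T]=\{1,\dots,T\}$, and $\EE$ for an average or expectation. For a finite set of primes $P$ we put $\sigma(P)=\prod_{p\in P}(1-1/p)$.

In \S\S\ref{sec:sieve}--\ref{sec:AP} the data of Theorem~\ref{thm:AP} are fixed. We take a large integer $w$, and then $B$ large in terms of $w$. We set
$$W=\prod_{p\le w}p,\qquad z=B^{3^{-w}},\qquad s=k-1,\qquad r=k2^k.$$
The symbol $o(1)$ denotes a quantity with $\lim_{w\to\infty}\limsup_{B\to\infty}|o(1)|=0$, uniformly in the sets, forms and functions involved. Implied constants in these sections depend only on $k$ and $\kappa$ unless indicated. The letters $P$ and $Q$ denote finite sets of primes.

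\section{Sieve weights}\label{sec:sieve}

\subsection{Random integers}
Let $a_P=\prod_{p\in P}p^{e_p}$ be the random integer with independent exponents satisfying $\Pr(e_p\ge j)=p^{-j}$. Thus $\Pr(a_P=a)=\sigma(P)/a$ for $a\in\cN(P)$. By Mertens' estimate,
\begin{equation}\label{eqn:log}
\EE\log a_P=\sum_{p\in P}\frac{\log p}{p-1}\le\log x+O(1)\qquad\text{if }P\subset[1,x].
\end{equation}

\subsection{Linear forms}
A \emph{scale} is a number $X$ with $B^{2^{-w}}\le X\le B$. Given a scale, we put
$$R=X^{1/(12r)},\qquad T=\lfloor X^{1/2}\rfloor.$$
Note that $\log z=o(1)\log R$. For $Q\subset(w,z]$ and $n\in\ZZ$ define
$$\rho_Q(n)=\sigma(Q)\,\#\{a\in\cN(Q): a\mid n,\ a\le R,\ a\text{ squarefree}\}.$$
Markov's inequality, \eqref{eqn:log} and the bound $\sum_{p>w}p^{-2}\le1/w$ show that
\begin{equation}\label{eqn:typical}
\begin{gathered}
\text{with probability $1-o(1)$, any $m\le r$ independent copies of $a_Q$}\\
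\text{are all at most $R$ and have squarefree product.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sieve}
To each $Q\subset(w,R]$ one can attach a function $\nu_Q:\ZZ\to[0,R^3]$ so that the following hold.
\begin{enumerate}
\item If no prime of $Q$ divides $n$, then $\nu_Q(n)\gg1/\sigma(Q)$.
\item Let $L_1,\dots,L_m$, with $m\le r$, be integral linear polynomials in $\ell\le 2k$ variables. Suppose that their linear parts are non-zero and pairwise non-proportional modulo each prime $p>w$. Then
$$\EE_{x\in[T]^\ell}\prod_{j=1}^m\nu_{Q_j}(L_j(x))=1+o(1),\qquad \EE_{x\in[T]^\ell}\prod_{j=1}^m\rho_{Q}(L_j(x))=1+o(1)$$
for all $Q_1,\dots,Q_m\subset(w,R]$ and $Q\subset(w,z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\EE^*$ denote the average over $x$ modulo $\prod_{w<p\le R}p$. Each prime $p>w$ divides a given $L_j(x)$ with probability $1/p$, and two of them with probability at most $1/p^2$. So for complex numbers $|\xi_{j,p}|\le4$ the Chinese remainder theorem gives
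\begin{equation}\label{eqn:Euler}
\EE^*\prod_{j=1}^m\ \prod_{p\in Q_j,\ p\mid L_j(x)}\xi_{j,p}=\big(1+O(1/w)\big)\prod_{j=1}^m\prod_{p\in Q_j}\left(1+\frac{\xi_{j,p}-1}{p}\right).
\end{equation}

Fix a smooth $\chi:\RR\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$. Write $\chi(u)=\int\widehat\chi(\tau)e^{i\tau u}\,d\tau$, where $\widehat\chi$ decays rapidly. Put
$$\lambda_Q(n)=\sum_{d\in\cN(Q),\ d\mid n}\mu(d)\chi\left(\frac{\log d}{\log R}\right).$$
Then
$$\lambda_Q(n)^2=\iint\widehat\chi(\tau)\widehat\chi(\tau')\prod_{p\in Q,\ p\mid n}\xi_p\ d\tau\,d\tau',\qquad \xi_p=(1-p^{i\tau/\log R})(1-p^{i\tau'/\log R}).$$
We have $|\xi_p|\le\min(4,2|\tau|\log p/\log R)$. Splitting the sum at $p=R^{1/(2+|\tau|)}$ gives $\sum_{p\le R}|\xi_p|/p\ll\log(2+|\tau|)$, whence
$$\prod_{p\in Q}\left|1+\frac{\xi_p-1}{p}\right|\ll\sigma(Q)(2+|\tau|)^{O(1)}.$$
On integrating, we find that $\beta_Q=\EE^*\lambda_Q^2/\sigma(Q)$ is at most an absolute constant $C_0$. Integrating \eqref{eqn:Euler} gives likewise
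\begin{equation}\label{eqn:lambda}
\EE^*\prod_{j=1}^m\frac{\lambda_{Q_j}(L_j(x))^2}{\sigma(Q_j)}=\prod_{j=1}^m\beta_{Q_j}+O(1/w).
\end{equation}
We define
$$\nu_Q=1-\frac{\beta_Q}{C_0}+\frac{\lambda_Q^2}{C_0\,\sigma(Q)}.$$
This is non-negative and satisfies (1). Expanding and using \eqref{eqn:lambda}, we obtain $\EE^*\prod_j\nu_{Q_j}(L_j(x))=1+O(1/w)$.

Next, $\rho_Q(n)\le\sigma(Q)\prod_{p\in Q,\,p\mid n}2$, so \eqref{eqn:Euler} gives $\EE^*\prod_j\rho_Q(L_j(x))\le1+o(1)$. For a lower bound, expand the product and keep only the pairwise coprime divisors $a_j\mid L_j(x)$. Each such tuple contributes $\prod_j(\sigma(Q)/a_j)$, and these terms sum to $1-o(1)$ by \eqref{eqn:typical}.

Finally, $1/\sigma(Q)\ll\log R$, so both weights have the form $\sum_{d\mid n}c_d$ with $d\le R^2$ and $\sum_d|c_d|\le R^3$. Hence replacing $\EE^*$ by the average over $[T]^\ell$ costs $O(R^{3r}R^{2r}/T)=O(X^{-1/12})$.
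\end{proof}

\subsection{Structured functions}
For $x\in\ZZ^s$ write $\Sigma x=x_1+\dots+x_s$.

\begin{definition}
A function $F:\ZZ\to[0,1]$ is \emph{structured} if, for each $n\in\ZZ$, the function $x\mapsto F(n+W\Sigma x)$ is a finite convex combination of products $u_1(x)\cdots u_s(x)$, where $u_j:\ZZ^s\to[0,1]$ does not depend on $x_j$.
\end{definition}

Constants in $[0,1]$ are structured. It is immediate that structured functions are closed under products, convex combinations and dilations $F(n)\mapsto F(an)$ with $a\in\ZZ$.

\begin{lemma}\label{lem:uniform}
Let $\nu$ be one of the weights $\nu_Q$ or $\rho_Q$, let $F$ be structured and let $n\in\ZZ$. Then
$$\EE_{x\in[T]^s}\big(\nu(n+W\Sigma x)-1\big)F(n+W\Sigma x)=o(1).$$
\end{lemma}

\begin{proof}
It suffices to bound the average with $u_1(x)\cdots u_s(x)$ in place of $F(n+W\Sigma x)$. Applying Cauchy--Schwarz once in each variable removes the $u_j$, and bounds the $2^s$th power of this average by
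$$\EE_{x^{(0)},x^{(1)}\in[T]^s}\prod_{\omega\in\{0,1\}^s}\Big(\nu\big(n+W(x_1^{(\omega_1)}+\dots+x_s^{(\omega_s)})\big)-1\Big).$$
On expansion every term is $\pm1+o(1)$ by Lemma~\ref{lem:sieve}, and the signs cancel.
\end{proof}

\section{Enlarging the set of primes}\label{sec:compare}

\subsection{Set-up}
For $P\subset(w,B^{1/8}]$ we define
$$f_P(n)=\begin{cases}\frac14\sigma(P)\log B,&\text{if }n=aq\le B\text{ with }a\in\cN(P),\ q\in\cP_0,\ q>B^{1/2},\\ 0,&\text{otherwise.}\end{cases}$$
The factorisation $n=aq$ is unique when it exists. Put
$$P_0=\cP_0\cap(w,B^{1/8}],\qquad P_i=P_0\cup(\cP_i\cap(w,z])\quad(1\le i\le k),$$
and $f_i=f_{P_i}$. Then $f_i$ is supported on elements of $\cN(\cP_i)$ coprime to $W$. We write $\langle f,D\rangle=B^{-1}\sum_{n\le B}f(n)D(n)$. The aim of this section is the following.

\begin{proposition}\label{prop:compare}
For each $\delta>0$ there is $\delta'>0$, depending only on $\delta,k,\kappa$, with the following property. If $w$ is large and $B$ is large in terms of $w$, then for all structured $D$ and all $1\le i\le k$,
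$$\langle f_0,D\rangle\ge\delta\quad\Longrightarrow\quad\langle f_i,D\rangle\ge\delta'.$$
\end{proposition}

Fix a structured $D$. For positive integers $a$ and $m$ put
$$\Psi(a)=\frac{a\log B}{4B}\sum_{\substack{q\in\cP_0\\ B^{1/2}<q\le B/a}}D(aq),\qquad \psi_P(m)=\EE\,\Psi(ma_P).$$
There are at most $2x/\log x$ primes up to $x$, so $\Psi$ and $\psi_P$ take values in $[0,1]$. Writing out the expectation gives
\begin{equation}\label{eqn:psi}
\psi_P(m)=\frac mB\sum_{n\le B/m}f_P(n)D(mn).
\end{equation}
In particular $\psi_P(1)=\langle f_P,D\rangle$. If $D=1$, then $\Psi(a)\gg1$ for $a\le B^{1/4}$ by \eqref{eqn:density}. Also $\Pr(a_{P_0}\le B^{1/4})\ge1/3$ by \eqref{eqn:log}. Therefore
\begin{equation}\label{eqn:mass}
\langle f_0,1\rangle\gg1.
\end{equation}

We need two properties of $\psi_P$ for general $D$. First, by independence,
\begin{equation}\label{eqn:semigroup}
\psi_{P\cup Q}(m)=\EE\,\psi_P(ma_Q)\qquad\text{if }P\cap Q=\emptyset.
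\end{equation}
Second, the random variables $Z_p=\mathbf 1_{p\mid a_P}-1/p$, for $p\in P$, are orthogonal and satisfy $\EE Z_p^2\le1/p$. Conditioned on $p\mid a_P$, the law of $a_P$ is that of $pa_P$, so $\EE[\Psi(a_P)Z_p]=(\psi_P(p)-\psi_P(1))/p$. Bessel's inequality now gives
\begin{equation}\label{eqn:Bessel}
\sum_{p\in P}\frac{(\psi_P(p)-\psi_P(1))^2}{p}\le1.
\end{equation}

\subsection{Logarithmic averages}
For $B^{2^{-w}}\le Y\le B^{1/16}$ let
$$\cL(F)=\frac{W}{\varphi(W)\log Y}\sum_{\substack{Y<m\le Y^2\\ \gcd(m,W)=1}}\frac{F(m)}m.$$
We have $\cL(1)=1+o(1)$.

\begin{lemma}\label{lem:average}
Let $\Phi$ be a fixed polynomial which is non-negative on $[0,1]$, and let $F=\Phi\circ\psi_P$. Then
\begin{align}
\sum_{Y<p\le Y^2}\frac{F(p)}p&\le C\cL(F)+o(1),\label{eqn:primes}\\
\EE\,\cL\big(m\mapsto F(ma_Q)\big)&=\cL(F)+o(1)\qquad\text{for all }Q\subset(w,z].\label{eqn:dilate}
\end{align}
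The constant $C$ depends only on $k$, while the terms $o(1)$ may depend on $\Phi$.
\end{lemma}

\begin{proof}
We work at the scale $X=Y$. Let $\nu$ be any of the weights $\nu_Q$ or $\rho_Q$, so that $0\le\nu\le R^3\le Y^{1/4}$. We claim that
\begin{equation}\label{eqn:claim}
\cL(\nu F)=\cL(F)+o(1).
\end{equation}
Let $h=W\Sigma x$ with $x\in[T]^s$, so $h\ll_w Y^{1/2}$. Translating the argument of $(\nu-1)F$ by $h$ changes $\cL((\nu-1)F)$ by $O_{w,\Phi}(Y^{-1/4})$. It is therefore enough to show, uniformly for $Y<m\le Y^2$, that
\begin{equation}\label{eqn:local}
\EE_{x\in[T]^s}\big(\nu(m+h)-1\big)F(m+h)=o(1).
\end{equation}
Consider the function
$$F_m(u)=\frac mB\sum_{n\le B/m}f_P(n)D(un).$$
It is a combination of dilates of $D$ with non-negative coefficients. Their sum is at most $1$, by \eqref{eqn:psi} for the constant function $1$. Hence $F_m$ and all its powers are structured. From \eqref{eqn:psi} and the trivial bound $f_P\le\log B$ we get
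$$\psi_P(m+h)-F_m(m+h)\ll\left(\frac hm+\frac mB\right)\log B\ll_w Y^{-1/2}\log B.$$
So in \eqref{eqn:local} we may replace $F$ by $\Phi\circ F_m$, at a cost of $O_{w,\Phi}(Y^{-1/4}\log B)$. Applying Lemma~\ref{lem:uniform} to the powers of $F_m$ proves \eqref{eqn:local}, and hence \eqref{eqn:claim}.

For \eqref{eqn:primes}, let $Q$ consist of all primes in $(w,R]$. By Lemma~\ref{lem:sieve}(1) and Mertens' theorem, $\nu_Q(p)\gg(\varphi(W)/W)\log Y$ for all primes $p>Y$. Thus the left side of \eqref{eqn:primes} is $O(\cL(\nu_QF))$, and we apply \eqref{eqn:claim}.

For \eqref{eqn:dilate}, by \eqref{eqn:typical} we may discard the values $a$ of $a_Q$ which exceed $R$ or are not squarefree. For each remaining $a$, change the range of $m$ to $Y<am\le Y^2$. This costs $O_\Phi(\log a/\log Y)+o(1)$, which has mean $o(1)$ by \eqref{eqn:log}. Collecting terms according to the value of $am$ leaves exactly $\cL(\rho_QF)$, and we apply \eqref{eqn:claim} again.
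\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}
Let $C$ be as in Lemma~\ref{lem:average}. Fix integers $J>1+40C/\kappa$ and $t\ge\max(2,1/\delta)$, and put $t_j=2^jt$. We show that $\delta'=1/t_J$ is admissible. Suppose instead that $\psi_{P_0}(1)\ge\delta$ and $\psi_{P_i}(1)<1/t_J$.

Pass from $P_0$ to $P_i$ by adding one prime at a time. By \eqref{eqn:semigroup}, adding $p$ changes $\psi_P(1)$ by at most $1/p<1/w$. For $1\le j\le J$, let $P^{(j)}$ be the first set reached for which $\psi_P(1)<1/t_j$, and write $\psi_j=\psi_{P^{(j)}}$. Then
$$P_0\subset P^{(1)}\subset\dots\subset P^{(J)}\subset P_i,\qquad \psi_j(1)=1/t_j+o(1).$$
The $w-3$ intervals $(Y,Y^2]$ with $Y=B^{2^{-\ell}}$ and $4\le\ell\le w$ are disjoint and lie in $(w,B^{1/8}]$. Sum \eqref{eqn:Bessel} over the sets $P^{(j)}$ and apply the pigeonhole principle. This gives a single $Y$ such that
\begin{equation}\label{eqn:concentrate}
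\sum_{p\in\cP_0\cap(Y,Y^2]}\frac{(\psi_j(p)-1/t_j)^2}{p}=o(1)\qquad(1\le j\le J).
\end{equation}
We use this $Y$ to define $\cL$. By \eqref{eqn:density} and partial summation, the sum of $1/p$ over $\cP_0\cap(Y,Y^2]$ lies between $\kappa/2$ and $1$.

Now put
$$\Phi_j(u)=(1-u)^{t_j},\qquad E_j=\cL(\Phi_j\circ\psi_j),$$
so that $0\le E_j\le1+o(1)$. Let $j<J$ and $Q=P^{(j+1)}\setminus P^{(j)}\subset(w,z]$. As $\Phi_{j+1}$ is convex on $[0,1]$, Jensen's inequality and \eqref{eqn:semigroup} give
$$\Phi_{j+1}(\psi_{j+1}(m))\le\EE\,\Phi_{j+1}(\psi_j(ma_Q)).$$
Applying $\cL$ and using \eqref{eqn:dilate}, we obtain $E_{j+1}\le\cL(\Phi_{j+1}\circ\psi_j)+o(1)$. In other words,
\begin{equation}\label{eqn:drop}
E_j-E_{j+1}\ge\cL(\Phi\circ\psi_j)-o(1),\qquad\text{where }\Phi=\Phi_j-\Phi_{j+1}=\Phi_j(1-\Phi_j).
\end{equation}
The polynomial $\Phi$ is non-negative on $[0,1]$. Since $\Phi_j(1/t_j)\in[1/4,1/2]$, we have $\Phi(1/t_j)\ge3/16$. So \eqref{eqn:primes}, \eqref{eqn:concentrate} and Cauchy--Schwarz yield
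$$C\cL(\Phi\circ\psi_j)+o(1)\ge\sum_{p\in\cP_0\cap(Y,Y^2]}\frac{\Phi(\psi_j(p))}{p}\ge\frac{3\kappa}{32}-o(1).$$
By \eqref{eqn:drop} it follows that $E_j-E_{j+1}\ge\kappa/(20C)$ for every $j<J$. Hence $E_1-E_J>2$, which is a contradiction. \qed

\section{Progressions with restricted prime factors}\label{sec:AP}

\subsection{Szemer\'edi's theorem and transference}\label{sec:transference}
Let $N$ be a prime and $G=\ZZ/N\ZZ$. For real functions on $G$ put
\begin{align*}
\Lambda(h_1,\dots,h_k)&=\EE_{x,d\in G}\prod_{j=1}^kh_j(x+jd),\\
\|h\|_\square&=\sup\big|\EE_{x\in G^s}h(\Sigma x)u_1(x)\cdots u_s(x)\big|.
\end{align*}
The supremum is over functions $u_j:G^s\to[0,1]$ with $u_j$ independent of $x_j$. We use Szemer\'edi's theorem \cite{Sze75} in the form \cite[Prop.~2.3]{GT08}.

\begin{theorem}\label{thm:Sz}
For each $\delta>0$ there is $c(k,\delta)>0$ such that, for large $N$, every $g:G\to[0,1]$ with $\EE g\ge\delta$ satisfies $\Lambda(g,\dots,g)\ge c(k,\delta)$.
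\end{theorem}

Consider the $k2^{k-1}$ linear forms
\begin{equation}\label{eqn:forms}
\sum_{l\in[k]\setminus\{j\}}(l-j)x_l^{(\omega_l)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{j\}}\big)
\end{equation}
in the $2k$ variables $x_l^{(0)},x_l^{(1)}$. Call $\nu:G\to\RR_{\ge0}$ \emph{$\eta$-pseudorandom} if, for every subset of these forms, the mean of $\prod_L\nu(L(x))$ over $G^{2k}$ is within $\eta$ of $1$. The next result combines the dense model theorem \cite[Lem.~3.3]{Zha14} with the counting lemma of Conlon, Fox and Zhao \cite[Thm.~2.17]{CFZ15}. The latter is applied to the hypergraph with weights $h_j(\sum_l(l-j)x_l)$, as in \cite[\S\S4--5]{Zha14}.

\begin{theorem}\label{thm:transfer}
For each $\eps>0$ there is $\eta=\eta(k,\eps)>0$ with the following property. Let $N>1/\eta$ and let $\nu$ be $\eta$-pseudorandom. Then to each $h$ with $0\le h\le\nu/2$ one can attach $\tilde h:G\to[0,1]$ in such a way that $\|h-\tilde h\|_\square\le\eps$ and, for any $k$ such functions,
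$$|\Lambda(h_1,\dots,h_k)-\Lambda(\tilde h_1,\dots,\tilde h_k)|\le\eps.$$
\end{theorem}

\subsection{Proof of Theorem \ref{thm:AP}}
By Bertrand's postulate we may assume that $2B=WN$ with $N$ prime. Let $\bar x\in\{0,\dots,N-1\}$ be the representative of $x\in G$. The letter $b$ runs over the elements of $[W]$ coprime to $W$.

\subsubsection{Dense models}
We work at the scale $X=B$. For $0\le i\le k$ let $Q_i$ be the set of primes in $(w,R]$ outside $P_i$. No integer in the support of $f_i$ has a prime factor in $Q_i$. Moreover
$$\frac{\varphi(W)}W\sigma(P_i)\sigma(Q_i)\le\prod_{p\le R}\left(1-\frac1p\right)\ll\frac1{\log B}.$$
Thus by Lemma~\ref{lem:sieve}(1) there is $c>0$, depending only on $k$, such that the functions
$$h_{i,b}(x)=c\,\frac{\varphi(W)}Wf_i(W\bar x+b),\qquad \nu_b(x)=\frac1{k+1}\sum_{i=0}^k\nu_{Q_i}(W\bar x+b)$$
satisfy $0\le h_{i,b}\le\nu_b/2$.

Each $\nu_b$ is $o(1)$-pseudorandom. Indeed, in the mean over $x\in G^{2k}$ replace $x$ by $x+u$ and average over $u\in[T]^{2k}$. Outside a proportion $O(T/N)$ of $x$, we have $\overline{L(x+u)}=\overline{L(x)}+L(u)$ for all $u$ and all forms $L$ in \eqref{eqn:forms}. For such $x$ the average over $u$ is $1+o(1)$ by Lemma~\ref{lem:sieve}(2), since distinct forms involve distinct sets of variables and their coefficients are units modulo primes $p>w$. The other $x$ contribute $O(R^{3r}T/N)=O_w(B^{-1/4})$.

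Theorem~\ref{thm:transfer} now provides models $\tilde h_{i,b}$, with $o(1)$ in place of $\eps$.

\subsubsection{Replacing one term at a time}
For $0\le i\le k$ let
$$\Lambda_i=\EE_b\,\Lambda(\tilde h_{1,b},\dots,\tilde h_{i,b},\tilde h_{0,b},\dots,\tilde h_{0,b}).$$
By \eqref{eqn:mass} we have $\EE_b\EE_x\tilde h_{0,b}(x)=\frac c2\langle f_0,1\rangle+o(1)\gg1$. So $\tilde h_{0,b}$ has mean $\gg1$ for a proportion $\gg1$ of the $b$, and Theorem~\ref{thm:Sz} gives $\Lambda_0\gg1$.

Suppose that $\Lambda_{i-1}\gg1$. For $j\ne i$, the same function $g_{j,b}$ occupies position $j$ in $\Lambda_{i-1}$ and in $\Lambda_i$. Define $D:\ZZ\to[0,1]$ to vanish on integers not coprime to $W$, and otherwise by
$$D(Wx+b)=D_b(x),\qquad D_b(x)=\EE_{d\in G}\prod_{j\ne i}g_{j,b}(x+(j-i)d).$$
Then $D$ is structured. To see this, replace $x$ by $x+\sum_{l\ne i}x_l$ and $d$ by $d-\sum_{l\ne i}x_l/(l-i)$. For each fixed $d$, the $j$th factor is then independent of $x_j$.

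The same substitution shows that $|\EE_xh(x)D_b(x)|\le\|h\|_\square$ for every $h$. Hence
$$\Lambda_{i-1}=\EE_b\EE_x\tilde h_{0,b}(x)D_b(x)=\frac c2\langle f_0,D\rangle+o(1),$$
and similarly $\Lambda_i=\frac c2\langle f_i,D\rangle+o(1)$. Proposition~\ref{prop:compare} gives $\Lambda_i\gg1$. After $k$ steps we reach $\Lambda_k\gg1$, and so by Theorem~\ref{thm:transfer}
\begin{equation}\label{eqn:count}
\EE_b\,\Lambda(h_{1,b},\dots,h_{k,b})\gg1.
\end{equation}

\subsubsection{Conclusion}
Fix $w$ so that \eqref{eqn:count} holds for all large $B$. Consider a triple $(b,x,d)$ giving a non-zero term. The residues $\overline{x+jd}$ lie in $[0,N/2)$, so their second differences vanish in $\ZZ$ as well as modulo $N$. The integers $W\cdot\overline{x+jd}+b$ therefore form a progression of the required kind, and this progression determines $(b,x,d)$.

Since $P_j\supset\cP_j\cap(w,z]$ and $\log z\gg_w\log B$, Mertens' theorem gives
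$$h_{j,b}\ll\sigma(P_j)\log B\ll_w\prod_{p\le B,\ p\notin\cP_j}\left(1-\frac1p\right)^{-1}.$$
As $N\gg_wB$, Theorem~\ref{thm:AP} follows from \eqref{eqn:count}. \qed

\section{Locally soluble fibres}\label{sec:geometry}
We now prove Theorem~\ref{thm:main}. In view of \eqref{eqn:upper}, only the lower bound remains. Implied constants may depend on $\pi$.

\subsection{Set-up}
Let $\Theta\subset\PP^1(\QQ)$ be the finite set of points with non-pseudo-split fibre. By Zariski's connectedness theorem the smooth fibre $V_y$ is geometrically integral, so $y\notin\Theta$. An automorphism of $\PP^1$ changes heights by a bounded factor, so we may assume that $y=(1:0)$. Each $\theta\in\Theta$ is then the zero of a form $x_0+b_\theta x_1$, with distinct $b_\theta\in\QQ$.

Let $S$ be a large finite set of primes. We include the primes dividing the denominators of the $b_\theta$, and those ramified in a Galois number field $E$ over which all geometric components of the $V_\theta$, $\theta\in\Theta$, are defined. Let $\cP_\theta$ be the set of $p\notin S$ whose Frobenius class fixes a geometric component of $V_\theta$ of multiplicity $1$.

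By hypothesis (1), each $\cP_\theta$ contains every $p\notin S$ which splits completely in $E$. The Chebotarev density theorem \cite[Thm.~3.6]{Ser12} shows that these split primes satisfy \eqref{eqn:density} for some $\kappa>0$. With partial summation it also gives
\begin{equation}\label{eqn:Cheb}
\prod_{\theta\in\Theta}\ \prod_{p\le B,\ p\notin\cP_\theta}\left(1-\frac1p\right)\asymp(\log B)^{-\Delta(\pi)}.
\end{equation}

\subsection{Large primes}

\begin{lemma}\label{lem:local}
For $S$ large enough, let $p\notin S$ and $x\in\PP^1(\QQ)$. Suppose that $p\in\cP_\theta$ whenever $\theta\in\Theta$ and $x\equiv\theta\bmod p$. Then $V_x(\QQ_p)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $V^\circ\subset V$ be the smooth locus of the flat morphism $\pi$. Its fibres are geometrically integral outside a finite set $Z\supset\Theta$ of closed points. For $\theta\in Z$ there is a factorisation $V^\circ_\theta\to C_\theta\to\theta$, where the first map has geometrically integral fibres and the second is finite \'etale. The geometric points of $C_\theta$ correspond, as a Galois set, to the multiplicity $1$ geometric components of $V_\theta$.

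After enlarging $S$, all of this spreads out \cite[\S3.2]{Poo17}. We obtain a smooth morphism $\mathcal V^\circ\to\PP^1_{\ZZ[1/S]}$ with geometrically integral fibres away from the closures $\tilde\theta$ of the points of $Z$. These closures are \'etale over $\ZZ[1/S]$. Above $\tilde\theta$ the morphism factors, with geometrically integral fibres, through a finite \'etale cover $\mathcal C_\theta\to\tilde\theta$.

Suppose that the reduction $\bar x\in\PP^1(\FF_p)$ lies on $\tilde\theta$. Then the Frobenius at $\bar x$ fixes a geometric point of $C_\theta$. For $\theta\in\Theta$ this is our assumption, and for $\theta\notin\Theta$ it holds because $V_\theta$ is pseudo-split. So $\mathcal C_\theta$ has an $\FF_p$-point above $\bar x$.

In every case, then, $\mathcal V^\circ_{\bar x}$ contains a geometrically integral $\FF_p$-scheme which is a fibre of one of finitely many fixed morphisms of finite type. By the Lang--Weil estimate \cite[Thm.~7.7.1]{Poo17}, this has an $\FF_p$-point once $p$ exceeds a bound independent of $x$. Since $\mathcal V^\circ$ is smooth over the base, Hensel's lemma lifts it to a $\QQ_p$-point of $V_x$.
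\end{proof}

\subsection{The remaining places}
Fix such an $S$. The morphism $\pi$ is smooth along $V_y$, which has points over every $\QQ_v$. By the implicit function theorem there is $\eps>0$ such that, for $v\in S\cup\{\infty\}$, the fibre over $(1:t)$ has a $\QQ_v$-point whenever $|t|_v<\eps$.

Choose a power $M$ of $\prod_{p\in S}p$ such that every $Mb_\theta$ is an integer and $|M|_p<\eps$ for all $p\in S$. Then choose an integer $K>M/\eps$ exceeding every $|Mb_\theta|$. For $|i|\le K$, let $\cP^{(i)}=\cP_\theta$ if $i=Mb_\theta$ for some $\theta\in\Theta$. Otherwise let $\cP^{(i)}$ be the set of all primes outside $S$. Theorem~\ref{thm:AP} with $k=2K+1$, together with \eqref{eqn:Cheb}, gives $\gg B^2(\log B)^{-\Delta(\pi)}$ pairs $(n,d)$ with
\begin{equation}\label{eqn:pairs}
n+id\in\cN(\cP^{(i)})\cap[1,B]\qquad(|i|\le K).
\end{equation}

For each such pair, the fibre over $x=(n:Md)$ is everywhere locally soluble. Indeed, $n\pm Kd>0$ gives $|Md/n|<M/K<\eps$, which handles the real place. For $p\in S$ we have $p\nmid n$, so $|Md/n|_p<\eps$. Finally, if $p\notin S$ and $x\equiv\theta\bmod p$ with $\theta\in\Theta$, then $p$ divides $n+Mb_\theta d$. Thus $p\in\cP_\theta$, and Lemma~\ref{lem:local} applies.

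\subsection{Conclusion}
A pair satisfying \eqref{eqn:pairs} is determined by $x$ and $g=\gcd(n,d)$, and $H(x)\le MB/g$. Hence
$$\frac{B^2}{(\log B)^{\Delta(\pi)}}\ll\sum_{g\le B}\Nloc(\pi,MB/g).$$
The terms with $g>B^{1/2}$ contribute $O(B^{3/2})$ trivially. By \eqref{eqn:upper}, those with $g_0<g\le B^{1/2}$ contribute $O(g_0^{-1}B^2(\log B)^{-\Delta(\pi)})$. Taking $g_0$ to be a large constant, we obtain
$$g_0\Nloc(\pi,MB)\gg\frac{B^2}{(\log B)^{\Delta(\pi)}}.$$
Replacing $B$ by $B/M$ gives the lower bound in Theorem~\ref{thm:main}. \qed

\end{document}
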